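# Detectable nonlinear filters are stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Handel conjectured in 2008 that ergodicity of the signal and informativeness of the observations combine, in great generality, to make the nonlinear filter stable. Such detectability theorems were known for finite state spaces and for linear models with Gaussian noise. We prove two on general state spaces. The first is a Harris theorem for filters: relative to any geometric drift function, including the constant one, a finite-time detectability condition is necessary and sufficient for exponential stability in total variation. In particular, every geometrically ergodic signal with nondegenerate observations has an exponentially stable filter. The second concerns tight Feller signals with no smoothing. If indistinguishable priors can be coupled asymptotically, the filter is weakly stable in time average. Examples show that the time average, the tightness and the summability exponent in this theorem are all needed.

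## 1. Introduction

### 1.1 Previous results

A filter can forget its prior because the signal forgets it, or because the observations override it. In [vH1, §1] van Handel conjectured that these mechanisms combine in general, as they do in the detectability condition of linear systems theory. The best previous results that I know are the following.

* **Ergodicity alone.** Total variation ergodicity and nondegenerate observations imply stability [vH4]. Tong and van Handel [TvH] extended this to signals that can be coupled asymptotically. These theorems give no rate.
* **Observations alone.** Observability implies weak stability [vH2, vH3], as do invertible additive observations [vH1]. Under a continuity assumption on the signal, [vH1] obtains total variation stability. Again there is no rate.
* **Detectability.** The combined statement is known for finite state spaces [vH2, Me] and for linear models with Gaussian noise [OP, NP]. The recent papers [HPS, NP] record that it is known only in these cases.
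* **Exponential rates.** General results use mixing conditions [AZ, DG, CL], two-sided local Doeblin bounds with conditions on the likelihood [KV, DFMP, DGLM, GW], or an inequality between Dobrushin coefficients [MY]. Some of them allow misspecified observations, which we do not treat.

### 1.2 Setting

Let $E,F$ be Polish spaces and $Q$ a probability kernel from $E$ to $E\times F$. Put $\mathcal Y_n=\sigma(Y_{1:n})$ and $\mathcal F_n=\sigma(X_{0:n},Y_{1:n})$. Under $\mathbf P^\mu$ we have $X_0\sim\mu$, and $(X_n,Y_n)$ has law $Q(X_{n-1},\cdot)$ given $\mathcal F_{n-1}$. Let $P$ be the transition kernel of the signal $X$. The model is

* *standard* if $Q(x,dx',dy)=P(x,dx')\Phi(x',dy)$;
* *regular* if it is standard, $P$ is Feller, and $x\mapsto\Phi(x,\cdot)$ is continuous in total variation;
* *nondegenerate* if $Q(x,dx',dy)=P(x,dx')g(x,x',y)\varphi(dy)$ with $g>0$ and $\varphi$ a probability measure.

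A prior $\mu$ is *tight on average* if the measures $N^{-1}\sum_{t<N}\mu P^t$ form a tight family.

Under $\mathbf P^\mu$, let $O_n^\mu$ be the law of $Y_{1:n}$, let $O^\mu$ be the law of the whole observation sequence, and let $J_n^\mu$ be the law of $(Y_{1:n},X_n)$. Priors with $O^\alpha=O^\beta$ are *indistinguishable*. The filter is $\pi_n^\mu=\mathbf P^\mu(X_n\in\cdot\mid\mathcal Y_n)$. With $\|\alpha-\beta\|=\sup_A|\alpha(A)-\beta(A)|$, set
$$D_n(\mu,\nu)=\int\|\pi_n^\mu-\pi_n^\nu\|\,d(O_n^\mu\wedge O_n^\nu).$$

This controls the usual notions of stability. If $O^\mu\ll O^\nu$, then $O^\mu\ll O^\mu\wedge O^\nu$, and the marginals of the last measure are at most $O_n^\mu\wedge O_n^\nu$. So $D_n\to0$ gives $\mathbf E^\mu\|\pi_n^\mu-\pi_n^\nu\|\to0$, and $D_n\le C\rho^n$ gives
$$\limsup_n n^{-1}\log\|\pi_n^\mu-\pi_n^\nu\|\le\log\rho\qquad\mathbf P^\mu\text{-a.s.}\tag{1}$$
Conversely, stability in mean for all $\mu\ll\nu$ gives $D_n\to0$ for all pairs, by comparing both filters with the one started from $(\mu+\nu)/2$.

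### 1.3 New results

For a Borel function $V:E\to[1,\infty]$, let $\mathcal P_r$ be the set of priors with $\alpha V\le r$.

**Definition.** The model is *$V$-detectable* if for every $r<\infty$ there are $k\ge1$ and $\delta\in(0,1]$ such that all $\alpha,\beta\in\mathcal P_r$ satisfy
$$\|O_k^\alpha-O_k^\beta\|\ge\delta\qquad\text{or}\qquad\|J_k^\alpha-J_k^\beta\|\le1-\delta .\tag{2}$$

Thus either the observations partly distinguish the priors, or the two systems can be coupled with probability $\delta$. The condition involves only finitely many steps of the unconditioned model. In a standard model with $\|\Phi(x,\cdot)-\Phi(x',\cdot)\|\le1-\kappa$ for all $x,x'$, coupling first the signals and then the observations gives
$$\kappa^k\big(1-\|\alpha P^k-\beta P^k\|\big)\le1-\|J_k^\alpha-J_k^\beta\|\le1-\|\alpha P^k-\beta P^k\|.$$
So if $\kappa>0$, the second alternative is a condition on the signal alone.

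**Theorem 1.**

(a) *If the model is $V$-detectable and $\sup_N N^{-1}\sum_{t<N}(\mu+\nu)P^tV<\infty$, then $D_n(\mu,\nu)\to0$.*

(b) *Suppose $PV\le\lambda V+b$ with $0<\lambda<1$ and $0\le b<\infty$. The following are equivalent.*

1. *The model is $V$-detectable.*
2. *For every $r$, $D_n\to0$ uniformly on $\mathcal P_r\times\mathcal P_r$.*
3. *There are $C<\infty$ and $\rho<1$ with $D_n(\mu,\nu)\le C\rho^n\sqrt{\mu V\cdot\nu V}$ for all $\mu,\nu,n$.*

(c) *If (2) holds for all priors, then $D_n(\mu,\nu)\le3\exp\big(-\delta^2n/(1500k)\big)$ for all $\mu,\nu,n$.*

The choice $V\equiv1$ is always allowed, so the signal may be transient or unstable. The power $\delta^2$ in (c) is optimal. A constant sign reported correctly with probability $(1+\varepsilon)/2$ satisfies (2) with $k=1$ and $\delta=\varepsilon/2$, while the two point masses have $D_n\ge\frac12(1-\varepsilon^2)^n$.

The detectability condition of the finite-state theory [vH2] is
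$$O^\alpha=O^\beta\ \Longrightarrow\ \|\alpha P^n-\beta P^n\|\to0.\tag{3}$$

**Corollary 2.**

(a) *(Geometrically ergodic signals.) Suppose $V$ is finite, $PV\le\lambda V+b$, and $\|P^n(x,\cdot)-\bar\pi\|\le C\theta^nV(x)$ for a probability measure $\bar\pi$ and some $\lambda,\theta<1$. If the model is nondegenerate, the exponential bound of Theorem 1(b) holds.*

(b) *(Informative observations.) Let $Y_n=h(X_n)+\xi_n$ in a Euclidean space. Suppose $h$ has a uniformly continuous left inverse, the i.i.d. noise has a density whose Fourier transform vanishes nowhere, and $x\mapsto P(x,\cdot)$ is uniformly continuous in total variation. Then $\sup_{\mu,\nu}D_n\le C\rho^n$ with $\rho<1$.*

(c) *(Perturbed linear systems.) Let*
$$X_n=AX_{n-1}+u(X_{n-1})+\eta_n,\qquad Y_n=HX_n+v(X_n)+\xi_n,$$
*where $u,v$ are bounded and Borel, and the noises are independent i.i.d. sequences. Suppose $\eta_1$ has an a.e. positive density and $\mathbf E|\eta_1|^s<\infty$ for some $s\in(0,1]$. The law of $\xi_1$ is arbitrary. Suppose $(A,H)$ is detectable, meaning that $HA^nx=0$ for all $n\ge0$ implies $A^nx\to0$. Then the exponential bound holds with $V(x)=1+|x|^s$.*

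(d) *(The finite-state criterion on general spaces.) Let the model be regular, with every prior tight on average. Suppose that $x\mapsto P^m(x,\cdot)$ is continuous in total variation for some $m$, and that no two laws $\Phi(x,\cdot)$ are mutually singular. Then $D_n\to0$ for all priors if and only if (3) holds. If $E$ is compact, the convergence is then uniform and exponential.*

The hypotheses of (b) are exactly those of [vH1, Theorem 2.4].

Without smoothing, total variation is usually too strong a distance. Let $d\le1$ be a continuous metric on $E$. Let $W_d(\alpha,\beta)$ be the supremum of $\alpha f-\beta f$ over functions $f:E\to[0,1]$ that are 1-Lipschitz for $d$. Define $D_n^d$ like $D_n$, with $W_d$ in place of total variation. In a standard model put
$$\mathsf a(x,x')=\int\sqrt{d\Phi(x,\cdot)\,d\Phi(x',\cdot)}.$$

**Definition.** A standard model is *asymptotically detectable* if, for all indistinguishable $\alpha,\beta$, the signals started from $\alpha$ and $\beta$ have a coupling under which, with positive probability,
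$$\frac1N\sum_{n=1}^Nd(X_n,X_n')\to0\qquad\text{and}\qquad\prod_{n\ge1}\mathsf a(X_n,X_n')>0.\tag{4}$$

For $Y_n=h(X_n)+\xi_n$ with standard Gaussian noise, the product condition says that $\sum_n|h(X_n)-h(X_n')|^2<\infty$. Observable models, in which indistinguishable priors are equal, are asymptotically detectable. So are standard nondegenerate models satisfying (3). No uniformity is required.

**Theorem 3.** *In an asymptotically detectable model,*
$$\frac1N\sum_{n=1}^ND_n^d(\mu,\nu)\to0$$
*in each of the following cases.*

(a) *The model is regular, and $\mu,\nu$ are tight on average.*

(b) *The laws $\Phi(x,\cdot)$ are dominated by one probability measure, and $\mu,\nu$ are absolutely continuous with respect to a $P$-invariant probability measure. No continuity is assumed.*

**Theorem 4.** *There are regular models with additive standard Gaussian observation noise that have the following properties.*

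(a) *(The time average is needed.) $E$ is compact and (3) holds, but $\limsup_nD_n^d(\mu,\nu)>0$ for some priors with equivalent observation laws.*

(b) *(Tightness is needed.) $E$ is countable and discrete and (3) holds, but $\inf_nD_n(\mu,\nu)>0$ for some priors.*

(c) *(The exponent 2 is sharp.) $E$ is compact, and any two signals can be coupled so that $d(X_n,X_n')\le2^{-n}$ and $\sum_n|h(X_n)-h(X_n')|^p<\infty$ for every $p>2$. Yet $\inf_nD_n^d(\mu,\nu)>0$ for two priors that are absolutely continuous with respect to the invariant law. For the same signal, another observation function has the same indistinguishable pairs and satisfies the conclusion of Theorem 3 for all priors.*

By (c), no condition involving only $P$ and the indistinguishability relation can characterize weak stability in time average. In particular, (3) with weak convergence, the discrete-time analogue of the definition in [Ki, §4.3.2], is not sufficient. Part (c) also gives an elementary counterexample, with a contracting signal, to the conjecture first refuted in [vH5] by scenery reconstruction.

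**Sources of the methods.** The martingale in §3.1 is a version of the backward process of Kim and Mehta [KM, Me]. Antisymmetrized products of filters appear in [AZ, KV, DGLM]. The weight $1+\varepsilon V$ is from [HM]. Combining the ergodic theorem with asymptotic coupling follows [HMS], and the use of majorities on many scales is inspired by [BK].

## 2. Preliminaries

Fix $\mu,\nu$. Put $\gamma=(\mu+\nu)/2$, and write $\mathbf P,\mathbf E,\pi_n$ for $\mathbf P^\gamma,\mathbf E^\gamma,\pi_n^\gamma$. Let
$$\psi=\frac{d(\mu-\nu)}{d(\mu+\nu)}(X_0),\qquad|\psi|\le1.$$
In the next lemma $d$ may also be the discrete metric, for which $D_n^d=D_n$.

**Lemma 5.** *For each $n$ and $\varepsilon>0$ there is a Borel function $z(x,y)$, 1-Lipschitz in $x$, such that $Z=z(X_n,Y_{1:n})$ satisfies*
$$|Z|\le1,\qquad\mathbf E[Z\mid\mathcal Y_n]=0,\qquad\mathbf EZ^2\le\tfrac14,\qquad D_n^d(\mu,\nu)\le2\mathbf E[\psi Z]+\varepsilon .$$

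*Proof.* The supremum defining $W_d$ can be taken over a fixed countable family. So we can choose $f_y$, measurably in $y\in F^n$, that attains $W_d(\pi_n^\mu,\pi_n^\nu)$ to within $\varepsilon$. Put $z(x,y)=f_y(x)-\pi_nf_y$. The first three properties are immediate.

Let $g,g'$ be densities of $O_n^\mu,O_n^\nu$ with respect to a common measure. Then $\pi_n=(g\pi_n^\mu+g'\pi_n^\nu)/(g+g')$, so
$$\mathbf E[\psi Z]=\tfrac12(\mathbf E^\mu Z-\mathbf E^\nu Z)=\int\frac{gg'}{g+g'}\,(\pi_n^\mu f_y-\pi_n^\nu f_y).$$
Finally, $\frac12(g\wedge g')\le gg'/(g+g')\le\frac14(g+g')$. ∎

**Reweighting.** Let $w\in[0,1]$ be $\mathcal F_t$-measurable. Define its *mass* $p=\mathbf E[w\mid\mathcal Y_t]$ and its *prior*, a random probability measure $\alpha$, by
$$p\,\alpha(A)=\mathbf E[w1_A(X_t)\mid\mathcal Y_t].$$
Take $\alpha=\pi_t$ where $p=0$. Then $p\,\alpha V\le\pi_tV$. By the Markov property, for bounded Borel $G$,
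$$\mathbf E\big[w\,G\big(Y_{1:t};(X_{t+k},Y_{t+k})_{k\ge1}\big)\,\big|\,\mathcal Y_t\big]=p\,\mathbf E^\alpha\big[G\big(y;(X_k,Y_k)_{k\ge1}\big)\big]_{y=Y_{1:t}}.\tag{5}$$
Both main proofs apply detectability to pairs of priors obtained in this way.

**Lemma 6.** *In a regular model, let $\alpha_i\to\alpha$ weakly. Then $\mathbf P^{\alpha_i}$ and $\mathbf P^\alpha$ can be realized on one space so that, for every $k$, $X_k^i\to X_k$ a.s. and $\Pr(Y_k^i\ne Y_k)\to0$. In particular $\|O_k^{\alpha_i}-O_k^\alpha\|\to0$.*

*Proof.* The Feller property gives weak convergence of the laws of the signal paths. Apply Skorokhod's representation theorem. Then couple the observations maximally given the signals. ∎

If $\mu,\nu$ are tight on average, there is a $V$ with relatively compact sublevel sets such that
$$\bar v:=\sup_NN^{-1}\sum_{t<N}\gamma P^tV<\infty.\tag{6}$$
Indeed, take $V=1+\sum_i1_{E\setminus K_i}$, where the compact sets $K_i$ increase and every average gives $E\setminus K_i$ mass at most $2^{-i}$. For such a $V$, each $\mathcal P_r$ is tight.

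## 3. Proof of Theorem 1

### 3.1 A martingale estimate

**Proposition 7.** *If (2) holds on $\mathcal P_r$, then for all $N\ge1$ and $n\ge N+k$,*
$$D_n(\mu,\nu)\le\frac1\delta\sqrt{\frac kN}+\frac4{rN}\sum_{t<N}\gamma P^tV.\tag{7}$$

*Proof.* Take $Z$ from Lemma 5 and put $M_t=\mathbf E[Z\mid\mathcal F_t]$ for $t\le n$. By the Markov property, $M_t$ is a function of $(X_t,Y_{1:t})$. Also $\mathbf E[M_t\mid\mathcal Y_t]=0$, and
$$D_n-\varepsilon\le2\mathbf E[\psi M_t]\le2\mathbf E|M_t|.\tag{8}$$

Fix $t<N$. The weights $(M_t)_+$ and $(-M_t)_+$ have the same mass $p=\frac12\mathbf E[|M_t|\mid\mathcal Y_t]$. Let $\alpha,\beta$ be their priors. Put $\Delta_t=M_{t+k}-M_t$ and $e=\mathbf E[|\Delta_t|\mid\mathcal Y_t]$. We show that either alternative in (2) forces $e$ to be large.

Let $G$ be a function of $Y_{t+1:t+k}$ with $|G|\le1$. Since $\mathbf E[M_{t+k}\mid\mathcal Y_{t+k}]=0$, identity (5) gives
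$$p\,(O_k^\alpha-O_k^\beta)G=\mathbf E[M_tG\mid\mathcal Y_t]=-\mathbf E[\Delta_tG\mid\mathcal Y_t]\le e.$$
Taking the supremum over a countable family that determines the norm,
$$2p\,\|O_k^\alpha-O_k^\beta\|\le e.\tag{9}$$

Next take $G=\operatorname{sign}M_{t+k}$, which is a function of $(X_{t+k},Y_{1:t+k})$. By (5) and Jensen's inequality,
$$2p\,\|J_k^\alpha-J_k^\beta\|\ge\mathbf E[M_tG\mid\mathcal Y_t]\ge\mathbf E[|M_{t+k}|\mid\mathcal Y_t]-e\ge2p-e.\tag{10}$$

If $\alpha,\beta\in\mathcal P_r$, then (2), (9) and (10) give $2p\delta\le e$. Otherwise $pr\le\pi_tV$. Hence
$$\mathbf E|M_t|=2\mathbf Ep\le\delta^{-1}\mathbf E|\Delta_t|+2r^{-1}\gamma P^tV.$$
Orthogonality of martingale increments gives $\sum_{t<N}\mathbf E\Delta_t^2\le k\,\mathbf EZ^2\le k/4$. So $N^{-1}\sum_{t<N}\mathbf E|\Delta_t|\le\frac12\sqrt{k/N}$. Average (8) over $t<N$ and let $\varepsilon\to0$. ∎

Part (a) follows by taking first $r$ and then $N$ large. Under the drift condition,
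$$P^tV\le\lambda^tV+b',\qquad b'=b/(1-\lambda),$$
so (7) also proves 1⇒2 in (b).

For 3⇒1, coupling the observations and then the conditional laws of $X_k$ gives
$$\|J_k^\alpha-J_k^\beta\|\le\|O_k^\alpha-O_k^\beta\|+D_k(\alpha,\beta).\tag{11}$$
Choose $k$ with $D_k\le\frac13$ on $\mathcal P_r\times\mathcal P_r$. Then (2) holds with $\delta=\frac13$.

### 3.2 Uniform stability is exponential

We prove 2⇒3 by finding a submultiplicative quantity. All priors in this subsection have finite $V$-moment. Let $U=1+\varepsilon V$, with $\varepsilon\in(0,1]$ to be chosen. For finite measures $\omega,\omega'$ define
$$[\omega,\omega']=\omega'(U)\,\omega-\omega(U)\,\omega',\qquad\Lambda(\omega,\omega')=\Big(\int U\,d\big|[\omega,\omega']\big|\Big)^{1/2}.$$
The bracket is bilinear and antisymmetric, and $\Lambda^2\le2\omega(U)\omega'(U)$. Put
$$R_n(\mu,\nu)=\int\Lambda(\pi_n^\mu,\pi_n^\nu)\sqrt{dO_n^\mu\,dO_n^\nu},\qquad R_n^*=\sup_{\mu,\nu}\frac{R_n(\mu,\nu)}{\sqrt{\mu U\cdot\nu U}}.$$

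**Step 1: comparison.** For probability measures $\pi,\pi'$ and a Borel set $A$,
$$[\pi,\pi']\big(1_A-\pi'(A)\big)=\pi'(U)\big(\pi(A)-\pi'(A)\big).$$
Thus $\|\pi-\pi'\|\le\min(1,\Lambda^2)\le\Lambda$. With the Cauchy–Schwarz inequality this gives
$$D_n\le R_n\le\sqrt{2\,\mu P^nU\cdot\nu P^nU}\le\sqrt2\,(1+\varepsilon b')\sqrt{\mu U\cdot\nu U}.\tag{12}$$

**Step 2: submultiplicativity.** We claim that
$$R_m(\mu,\nu)\le\sqrt2\,R_m^*\,\Lambda(\mu,\nu).\tag{13}$$
Assume $\mu\ne\nu$, and write the Jordan decomposition $[\mu,\nu]=s\alpha-s'\beta$ with probability measures $\alpha,\beta$. Since $[\mu,\nu](U)=0$,
$$s\,\alpha U=s'\beta U=\tfrac12\Lambda(\mu,\nu)^2.$$
Choose a measure dominating the four laws of $Y_{1:m}$. Let $\Gamma^\mu$ be $\pi_m^\mu$ times the density of $O_m^\mu$, and similarly for the other priors. Then $R_m(\mu,\nu)=\int\Lambda(\Gamma^\mu,\Gamma^\nu)$. Since $J_m^\mu$ is linear in $\mu$, almost everywhere
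$$\nu(U)\Gamma^\mu-\mu(U)\Gamma^\nu=s\Gamma^\alpha-s'\Gamma^\beta .$$
Taking the bracket with $\Gamma^\nu$ gives
$$\nu(U)[\Gamma^\mu,\Gamma^\nu]=s[\Gamma^\alpha,\Gamma^\nu]-s'[\Gamma^\beta,\Gamma^\nu].$$
Take weighted norms, take square roots, and integrate:
$$\sqrt{\nu U}\,R_m(\mu,\nu)\le\sqrt s\,R_m(\alpha,\nu)+\sqrt{s'}\,R_m(\beta,\nu)\le R_m^*\sqrt{\nu U}\,\big(\sqrt{s\,\alpha U}+\sqrt{s'\beta U}\big).$$
This proves (13).

Given $Y_{1:n}$, the future under $\mathbf P^\mu$ is a copy of the model with prior $\pi_n^\mu$. Disintegrating both observation laws at time $n$ and applying (13),
$$R_{n+m}(\mu,\nu)=\int R_m(\pi_n^\mu,\pi_n^\nu)\sqrt{dO_n^\mu\,dO_n^\nu}\le\sqrt2\,R_m^*\,R_n(\mu,\nu).\tag{14}$$

**Step 3: $R_m^*$ can be made small.** Put $u=\varepsilon\,\pi V$ and $u'=\varepsilon\,\pi'V$. Then
$$U\cdot[\pi,\pi']=(\pi-\pi')+\{(1+u')U\pi-\pi\}-\{(1+u)U\pi'-\pi'\}.$$
Each brace is a positive measure of mass $u+u'+uu'$. Therefore
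$$\Lambda(\pi,\pi')^2\le2\|\pi-\pi'\|+2(u+u'+uu').$$
Apply this to $\pi_m^\mu,\pi_m^\nu$. With $\theta=\lambda^m+\varepsilon b'$ we have $\int u\,dO_m^\mu\le\theta\,\mu U$ and $\int u'\,dO_m^\nu\le\theta\,\nu U$. Take square roots and apply Cauchy–Schwarz to each term. For the first term, write the product of the observation densities as $(g\wedge g')(g\vee g')$. We obtain
$$R_m^*\le2\sup_{\mu,\nu}\Big(\frac{D_m(\mu,\nu)}{\mu U\cdot\nu U}\Big)^{1/2}+\sqrt2\,(2\sqrt\theta+\theta).\tag{15}$$
For fixed $\varepsilon$ the supremum tends to zero as $m\to\infty$, by statement 2 and because $D_m\le1$. Choose $\varepsilon$ small and then $m$ large, so that $\sqrt2R_m^*\le\frac12$. By (12) and (14),
$$D_n\le R_n\le\sqrt2\,(1+\varepsilon b')\,2^{-\lfloor n/m\rfloor}\sqrt{\mu U\cdot\nu U}.$$
Since $U\le2V$, statement 3 follows.

**Proof of (c).** Run the same argument with $U=1$. Then (15) becomes $R_m^*\le2\sqrt{\sup D_m}$. Let $N=\lceil1024k/\delta^2\rceil$ and $m=N+k\le1026k/\delta^2$. Estimate (7), with $V\equiv1$ and $r\to\infty$, gives $D_m\le1/32$. So $\sqrt2R_m^*\le\frac12$, and
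$$D_n\le R_n\le\sqrt2\cdot2^{-\lfloor n/m\rfloor}\le3e^{-\delta^2n/(1500k)}.\qquad∎$$

## 4. Proof of Corollary 2

Write $J_m^x$ for $J_m^{\delta_x}$.

**Lemma 8.** *Let $G\subset F^l\times E$ be a Borel set with $J_l^\alpha(G)\ge\frac34$ for all $\alpha\in\mathcal P_r$. Suppose $\|J_m^x-J_m^{x'}\|\le1-c$ whenever $(y,x),(y,x')\in G$, where $c\in(0,1]$. Then (2) holds on $\mathcal P_r$ with $k=l+m$ and $\delta=c/4$.*

*Proof.* We may assume $\|O_k^\alpha-O_k^\beta\|<\frac14$. Couple $J_l^\alpha$ and $J_l^\beta$ so that the observations agree with probability at least $\frac34$. With probability at least $\frac14$ they agree and both points lie in $G$. Convexity of total variation gives $\|J_k^\alpha-J_k^\beta\|\le1-c/4$. ∎

**(a)** Choose $m$ so that the set of $x$ with $\|P^m(x,\cdot)-\bar\pi\|\le\frac18$ has $\bar\pi$-measure greater than $0.9$. Let $\vartheta=\varphi^{\otimes m}\otimes\bar\pi$. Let $j_x$ be a jointly measurable density of the $\vartheta$-absolutely continuous part of $J_m^x$.

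By nondegeneracy, $J_m^x$ is equivalent to $\varphi^{\otimes m}\otimes P^m(x,\cdot)$. So $\vartheta(j_x>0)\ge\frac78$ for $x$ in the chosen set. Hence, for small $\varepsilon>0$, the set
$$K=\{x:\vartheta(j_x\ge\varepsilon)\ge\tfrac34\}$$
has $\bar\pi(K)>0.9$. For $x,x'\in K$ we have $\int j_x\wedge j_{x'}\,d\vartheta\ge\varepsilon/2$.

Given $r$, choose $l$ with $\alpha P^l(K)\ge\frac34$ on $\mathcal P_r$. Lemma 8 applies with $G=F^l\times K$, and Theorem 1(b) gives the result.

**(b)** We use two published facts about sequences of probability measures $\rho_i,\rho_i'$ on a Euclidean space.

* If their convolutions with a fixed law, whose characteristic function vanishes nowhere, merge in total variation, then $\rho_i$ and $\rho_i'$ merge in the bounded-Lipschitz norm [vH3, Proposition C.2].
* If they merge in that norm, they have couplings under which the distance tends to zero in probability [Du, Theorem 11.7.1].

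Suppose $\|O_2^{\alpha_i}-O_2^{\beta_i}\|\to0$. Apply these facts to the laws of $h(X_1)$. We get couplings of $\alpha_iP$ and $\beta_iP$ under which $|h(X_1)-h(X_1')|\to0$ in probability. By uniform continuity of the inverse of $h$ and of $P$, and by continuity of translation in $L^1$,
$$\|\Phi(X_1,\cdot)\otimes P(X_1,\cdot)-\Phi(X_1',\cdot)\otimes P(X_1',\cdot)\|\to0\quad\text{in probability}.$$
So the laws of $(Y_1,X_2)$ merge in total variation, and hence $\|J_2^{\alpha_i}-J_2^{\beta_i}\|\to0$. It follows that (2) holds for all priors with $k=2$ and some $\delta>0$. Apply Theorem 1(c).

In [vH1] there is also an observation $Y_0$. Conditioning on it only changes the priors. By the disintegration in (14), our uniform bound on $R_n$ holds in that convention too.

**(c)** Let $E=\mathbb R^l$. Split it into the $A$-invariant subspaces $E_s$ and $E_u$ belonging to eigenvalues of modulus $<1$ and $\ge1$. Let $\Pi$ be the projection onto $E_s$ along $E_u$. Choose a norm $|\cdot|_*$ in which $A$ strictly contracts $E_s$. Then $V_0(x)=1+|\Pi x|_*^s$ satisfies the drift condition and is at most a constant times $1+|x|^s$. We check $V_0$-detectability.

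By detectability of $(A,H)$ and the Cayley–Hamilton theorem, $x\mapsto(HAx,\dots,HA^lx)$ is injective on $E_u$. Choose a linear map $L$ sending this vector to $A^lx$ for all $x\in E_u$. Then $X_l-LY_{1:l}$ is a linear function of $\Pi X_0$, the noises and bounded terms. So, given $r$, there is an $R$ such that
$$G=\{(y,x):|x-Ly|\le R\}$$
has $J_l^\alpha(G)\ge\frac34$ whenever $\alpha V_0\le r$.

Since the model is standard, $\|J_1^x-J_1^{x'}\|=\|P(x,\cdot)-P(x',\cdot)\|$. For $|x-x'|\le2R$ these two measures are translates of the law of $\eta_1$ by vectors a bounded distance apart. The overlap of two translates of a positive density is a positive continuous function of the shift, so it is bounded below here. Apply Lemma 8 with $m=1$.

**(d)** Necessity follows from (11). For sufficiency, by (6) and Theorem 1 it is enough to prove $V$-detectability for every $V$ with relatively compact sublevel sets. This includes $V\equiv1$ when $E$ is compact.

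If it fails, there are $r$ and $\alpha_i,\beta_i\in\mathcal P_r$ with
$$\|O_i^{\alpha_i}-O_i^{\beta_i}\|<1/i,\qquad\|J_i^{\alpha_i}-J_i^{\beta_i}\|>1-1/i.$$
Pass to weak limits $\alpha,\beta$. They are indistinguishable by Lemma 6. By (3), choose $k\ge m$ with $\|\alpha P^k-\beta P^k\|<\frac12$. Lemma 6 and the continuity of $P^m$ give $\|\alpha_iP^k-\beta_iP^k\|\le\frac12$ for large $i$.

Couple these two signals so that they agree at time $k$ with probability at least $\frac12$. By tightness there is a compact $K$, independent of $i$, such that with probability at least $\frac14$ they also both stay in $K$ up to time $k$. On $K\times K$ the continuous function $1-\|\Phi(x,\cdot)-\Phi(x',\cdot)\|$ is at least some $\kappa>0$. Hence
$$\|J_k^{\alpha_i}-J_k^{\beta_i}\|\le1-\kappa^k/4.$$
This distance is nonincreasing in $k$, because $(Y_{1:k},X_k)$ is a Markov chain whose transitions do not depend on the prior. For large $i$ this is a contradiction. ∎

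## 5. Proof of Theorem 3

### 5.1 Case (a)

Suppose the conclusion fails. We construct indistinguishable priors that are separated by time averages, and show that this contradicts (4).

Take $V$ as in (6). Take $Z_n=z_n(X_n,Y_{1:n})$ from Lemma 5 with $\varepsilon=1/n$, and put $Z_n=0$ for $n\le0$. There are $a>0$ and $N_j\to\infty$ with
$$\mathbf E\Big|\frac1{N_j}\sum_{n=1}^{N_j}Z_n\Big|\ge8a.\tag{16}$$
Let $\mathbb P_j$ be the product of $\mathbf P$ and the uniform law of a time $t\in\{0,\dots,N_j-1\}$. Along a subsequence, $(Z_{t+k})_{k\in\mathbb Z}$ converges in law under $\mathbb P_j$ to a stationary process in $[-1,1]^{\mathbb Z}$.

Define forward and backward averages
$$A_t^L=\frac1L\sum_{k=1}^LZ_{t+k},\qquad B_t^m=\frac1m\sum_{k=0}^{m-1}Z_{t-k}.$$
By the mean ergodic theorem, the corresponding averages of the limit process converge in $L^1$ to the same random variable. So there are integers $L_1<L_2<\cdots$ with
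$$\lim_j\mathbb E_j|A_t^{L_q}-B_t^m|\le4^{-q}\qquad\text{for all }m\ge L_q.\tag{17}$$
The average of $B_t^m$ over $t<N_j$ differs from the average in (16) by at most $m/N_j$. Hence
$$\lim_j\mathbb E_j|B_t^m|\ge8a.\tag{18}$$

Fix a large integer $i$ and put $m=\max(L_i,i^3)$. Let $p_t^\pm$ and $\alpha_t^\pm$ be the masses and priors of the $\mathcal F_t$-measurable weights
$$w_t^\pm=(\pm B_t^m-2a)_+.$$

**Step 1: both masses are substantial.** We have
$$p_t^+\wedge p_t^-\ge\tfrac12\mathbf E[|B_t^m|\mid\mathcal Y_t]-\tfrac12\big|\mathbf E[B_t^m\mid\mathcal Y_t]\big|-2a.$$
Since $\mathbf E[A_t^{L_i}\mid\mathcal Y_t]=0$, estimates (17) and (18) give $\liminf_j\mathbb E_j(p_t^+\wedge p_t^-)\ge2a-4^{-i}$. The masses are at most 1. So, for large $i$ and then all large $j$,
$$\mathbb P_j(p_t^+\wedge p_t^-\ge a)\ge a/2.\tag{19}$$

**Step 2: the priors are nearly indistinguishable.** Fix either sign and omit it. By (5), applied to the weights $w_t$ and $1$,
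$$2p_t\|O_i^{\alpha_t}-O_i^{\pi_t}\|\le\mathbf E\big[\,\big|\mathbf E[w_t\mid\mathcal Y_{t+i}]-p_t\big|\ \big|\ \mathcal Y_t\big].$$
Since $|w_{t+i}-w_t|\le2i/m$,
$$\mathbf E\big(\mathbf E[w_t\mid\mathcal Y_{t+i}]-p_t\big)^2=\mathbf E\big(\mathbf E[w_t\mid\mathcal Y_{t+i}]^2\big)-\mathbf Ep_t^2\le\mathbf Ep_{t+i}^2-\mathbf Ep_t^2+\frac{4i}m .$$
The differences on the right telescope when averaged over $t$. Therefore
$$\limsup_j\mathbb E_j\big[p_t\|O_i^{\alpha_t}-O_i^{\pi_t}\|\big]\le\sqrt{i/m}\le1/i.\tag{20}$$

**Step 3: choosing one observation history.** Consider the $\mathcal Y_t$-measurable variable
$$G_t=\pi_tV+i\sum_\pm p_t^\pm\|O_i^{\alpha_t^\pm}-O_i^{\pi_t}\|+\sum_{q=1}^i2^q\,\mathbf E\big[|A_t^{L_q}-B_t^m|\ \big|\ \mathcal Y_t\big].$$
By (6), (17) and (20), $\limsup_j\mathbb E_jG_t\le\bar v+3$. Put $c=4(\bar v+4)/a$, which does not depend on $i$. By (19) and Markov's inequality, the event $\{p_t^+\wedge p_t^-\ge a,\ G_t\le c\}$ has positive $\mathbb P_j$-probability for large $j$.

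Choose a time $t$ and a history $y\in F^t$ in this event, outside the null sets of the identities we use. Let $\alpha_i,\beta_i$ be the corresponding values of $\alpha_t^+,\alpha_t^-$. Then
$$\alpha_i,\beta_i\in\mathcal P_{c/a},\qquad\|O_i^{\alpha_i}-O_i^{\beta_i}\|\le c/(ai).\tag{21}$$
For $q\le i$ define a function of a path of the model by
$$S_q^i=\frac1{L_q}\sum_{k=1}^{L_q}z_{t+k}\big(X_k,(y,Y_{1:k})\big).$$
If $w_t^+>0$ and $A_t^{L_q}\le a$, then $|A_t^{L_q}-B_t^m|>a$. The same holds with the signs reversed. So (5) and Markov's inequality give
$$\mathbf P^{\alpha_i}(S_q^i\le a)\le ca^{-2}2^{-q},\qquad\mathbf P^{\beta_i}(S_q^i\ge-a)\le ca^{-2}2^{-q}.\tag{22}$$

**Step 4: the contradiction.** By (21), along a subsequence $\alpha_i\to\alpha$ and $\beta_i\to\beta$ weakly. By (21) and Lemma 6, $O^\alpha=O^\beta$.

On two paths with the same $Y_{1:L_q}$, the values of $S_q^i$ differ by at most
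$$\bar d_q=\frac1{L_q}\sum_{k=1}^{L_q}d(X_k,X_k'),$$
whatever $i$ is. So Lemma 6 transfers (22) to the limits:
$$\limsup_i\big[\mathbf P^\alpha(S_q^i\le a/2)+\mathbf P^\beta(S_q^i\ge-a/2)\big]\le2ca^{-2}2^{-q}.\tag{23}$$

Take a coupling of the signals as in (4), and put $\kappa=\prod_{n\ge1}\mathsf a(X_n,X_n')$. Given both signals, the two laws of $Y_{1:L_q}$ have Hellinger affinity at least $\kappa$. By Cauchy–Schwarz their overlap is at least $\kappa^2/2$. Couple them maximally.

If the observations agree and $\bar d_q<a$, then one of the two events in (23) occurs. So, for every $i$, the bracket in (23) is at least the expectation of $\frac12\kappa^21\{\bar d_q<a\}$ under the coupling. By (4) and Fatou's lemma, this expectation stays bounded away from zero as $q\to\infty$. This contradicts (23). ∎

### 5.2 Case (b)

We change the topology so that case (a) applies. Two facts from [Ke, 13.11 and 13.3] are needed.

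* A Borel map from a Polish space to a second countable space is continuous for some finer Polish topology with the same Borel sets.
* Countably many such refinements generate a Polish topology with the same Borel sets.

Starting from the given topology $\tau_0$, choose successive refinements $\tau_{l+1}\supset\tau_l$ for which two maps are continuous. The first is $x\mapsto P(x,\cdot)$, into the probability measures on $(E,\tau_l)$ with weak convergence. The second sends $x$ to the density of $\Phi(x,\cdot)$ in the separable space $L^1$ of the dominating measure.

Let $\tau$ be generated by all the $\tau_l$. Every $\tau$-open set is an increasing union of $\tau_l$-open sets, so the portmanteau theorem shows that $P$ is Feller for $\tau$. Thus the model is regular for $\tau$. The metric $d$ is still continuous, and asymptotic detectability is unaffected.

The densities of $\mu P^t$ and $\nu P^t$ with respect to the invariant law are uniformly integrable, and that law is tight for $\tau$. So $\mu$ and $\nu$ are tight on average. ∎

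## 6. Proof of Theorem 4

### (a)

On $\{-1,0,1\}^{\mathbb Z_+}\times[-1,1]$, let $T$ shift the sequence to the left and halve the real coordinate. Let $\omega$ be the indicator of the set of squares, and put $x^\pm=\pm(\omega,1)$. Let $E$ be the closure of the two forward orbits. The signal is $X_n=T^nX_0$, and we observe its real coordinate in Gaussian noise.

A point of $E$ with nonzero real coordinate is determined by that coordinate. So indistinguishable priors agree on all such points. Every other point of $E$ has at most one nonzero entry, and reaches the fixed point $0$ in finite time. Hence (3) holds.

The point masses at $x^\pm$ have equivalent observation laws, since $\sum_n4^{-n}<\infty$. Their filters are the point masses at $T^nx^\pm$, which converge to distinct limits as $n$ runs through the squares. ∎

### (b)

A state is $(c,e,e')\in\mathbb N\times\{\pm1\}^2$. The clock $c$ increases by one at each step. When it reaches a power of two, $(e,e')$ is replaced by $(e',e'')$, where $e''$ is a fresh fair sign. Otherwise the signs do not change. We observe $(c,ee')$ in Gaussian noise.

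Indistinguishable priors give the clock the same law. Given the clock, both signs are fresh after two replacements. So (3) holds.

Let $\mu,\nu$ be the point masses at $(2^j,1,1)$ and $(2^j,-1,-1)$. By symmetry $O^\mu=O^\nu$. On a completed block $2^i\le c<2^{i+1}$, the constant $ee'$ can be decoded with error probability at most $\exp(-(2^i-1)/2)$. The product of these constants over the completed blocks is $e_0e_n$. So, for a fixed large $j$ and every $n$, there is a $\mathcal Y_n$-measurable sign $\chi_n$ that equals $e_0e_n$ with probability at least $0.9$ under both priors. Therefore
$$2D_n(\mu,\nu)\ge\mathbf E^\mu[\chi_ne_n]-\mathbf E^\nu[\chi_ne_n]\ge1.6.\qquad∎$$

### (c)

**The model.** Let $X_n=(s_k,u_k)_{k\le n}$, where each step appends two fresh independent fair signs. Put $d(x,x')=2^{-k}$ when exactly the $k$ most recent coordinates agree before the first disagreement. The invariant law $\bar\pi$ is the product measure. Set
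$$c_j=2^{-j^2},\qquad n_j=4^jc_j^{-2},\qquad\ell_j=8^jn_j+1.$$
For $j\ge1$, let $\sigma_n^j$ be the majority of $s_{n-\ell_j+1},\dots,s_n$, and let $\tau_n^j=\sigma_n^j\sigma_n^{j+1}$. Put $\tau_n^0=1$ and
$$h(X_n)=\sum_{j\ge0}c_j\,u_{n-j}\,\tau_n^j,\qquad Y_n=h(X_n)+\xi_n.$$
The function $h$ is continuous and is invariant under $s\mapsto-s$.

Drive two signals with the same fresh signs. Then $d(X_n,X_n')\le2^{-n}$, and the $j$th terms of $h$ agree for $n\ge\ell_{j+1}$. Since $\ell_{j+1}=2^{2j^2+O(j)}$, Minkowski's inequality gives
$$\Big(\sum_{n\ge1}|h(X_n)-h(X_n')|^p\Big)^{1/p}\le2\sum_jc_j\,\ell_{j+1}^{1/p}<\infty\qquad(p>2).\tag{24}$$

We now work under $\mathbf P=\mathbf P^{\bar\pi}$. The letter $C$ denotes absolute constants.

**Majorities change slowly.** A sum of $\ell$ fair signs has modulus at most $x$ with probability at most $Cx/\sqrt\ell$, for $x\ge1$. Moving the window by $t$ steps changes the sum by a centred variable of variance at most $2t$. Take $x=(t\sqrt\ell)^{1/3}$ and use Chebyshev's inequality. The two majorities then differ with probability at most $C(t/\ell)^{1/3}$. Consequently
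$$\mathbf P(\sigma_t^j\ne\sigma_{t'}^j)+\mathbf P(\tau_t^j\ne\tau_{t'}^j)\le C2^{-j}\qquad\text{if }|t-t'|\le2n_j.\tag{25}$$

**Each $\tau^j$ can be decoded.** Let $j\ge1$, and let $I$ be an interval of $n_j$ times, all greater than $j$. Put
$$T_I=\frac1{c_jn_j}\sum_{t\in I}Y_tY_{t-j}.$$
Condition on the sequence $s$ and expand the product. The terms without noise are
$$c_ic_{i'}\,u_{t-i}u_{t-j-i'}\,\tau_t^i\tau_{t-j}^{i'}.$$
Those with $i=j+i'$ sum to $c_j\tau_t^j$, up to an error of at most $c_{j+1}$. For any other fixed pair $(i,i')$, the variables $u_{t-i}u_{t-j-i'}$, $t\in I$, are orthonormal. So is each of the families $u_{t-i}\xi_{t-j}$, $\xi_tu_{t-j-i'}$ and $\xi_t\xi_{t-j}$. By Minkowski's inequality, all these remaining terms contribute to $T_I$ an $L^2$ norm of at most
$$\Big(1+\sum_ic_i\Big)^2\Big/\big(c_j\sqrt{n_j}\big)\le9\cdot2^{-j}.$$
If $t_0$ is within $2n_j$ of every point of $I$, then (25) gives $\mathbf E|T_I-\tau_{t_0}^j|\le C2^{-j}$. Hence
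$$\mathbf P(\operatorname{sign}T_I\ne\tau_{t_0}^j)\le C2^{-j}.\tag{26}$$

**Instability.** Fix a large $j_0$. Given $n$, let $j_1\ge j_0$ be least with $2n_{j_1}>n$. Then
$$\sigma_0^{j_0}\sigma_n^{j_0}=\sigma_0^{j_1}\sigma_n^{j_1}\prod_{j_0\le j<j_1}\tau_0^j\tau_n^j.$$
By (25), $\sigma_0^{j_1}\sigma_n^{j_1}=1$ except with probability $C2^{-j_1}$. For $j_0\le j<j_1$, apply (26) to the intervals $(n_j,2n_j]$ and $(n-n_j,n]$. This estimates $\tau_0^j$ and $\tau_n^j$ from $Y_{1:n}$. The total error probability is at most $C2^{-j_0}$, which is at most $0.1$ for large $j_0$.

So, for every $n$, some $\mathcal Y_n$-measurable sign $\chi_n$ equals $\sigma_0^{j_0}\sigma_n^{j_0}$ with probability at least $0.9$. Let $\mu,\nu$ be $\bar\pi$ conditioned on $\sigma_0^{j_0}=1$ and on $\sigma_0^{j_0}=-1$. By symmetry $O^\mu=O^\nu$, and
$$\mathbf E^\mu[\chi_n\sigma_n^{j_0}]-\mathbf E^\nu[\chi_n\sigma_n^{j_0}]=2\,\mathbf E[\chi_n\sigma_0^{j_0}\sigma_n^{j_0}]\ge1.6.$$
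Since $\sigma_n^{j_0}$ is a fixed Lipschitz function of $X_n$, we get $\inf_nD_n^d(\mu,\nu)>0$.

**The second observation function.** Define $\tilde h$ like $h$, with coefficients $c_j/\ell_{j+1}$ and the same majorities. For $\tilde h$ the bound (24) is finite with $p=2$, so Theorem 3(a) applies to all priors.

In both series each coefficient exceeds the sum of the later ones. So $h(X_n)$ and $\tilde h(X_n)$ are both continuous injective functions of the sign sequence $(u_{n-j}\tau_n^j)_{j\ge0}$. Convolution with a Gaussian law is injective. Hence, in either model, two priors are indistinguishable exactly when they give this sequence-valued process the same law. ∎
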